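\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\XX{\mathrm{X}}
\newcommand\YY{\mathrm{Y}}
\newcommand\WW{\mathrm{W}}
\newcommand\ZZ{\mathrm{Z}}
\newcommand\PP{\mathcal{P}}
\newcommand\HH{\mathcal{H}}
\newcommand\up{\mathfrak{p}}
\newcommand\uq{\mathfrak{q}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Bohr recurrence in systems of finite order]{Bohr recurrence in systems of finite order, and Katznelson's question for nilsystems of abelian groups}
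\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider an ergodic action of a countable abelian group $\Gamma$ which has finite Host--Kra order and only finitely many eigenvalues of each prime order. We prove that the set of $\gamma$ with $\mu(A\cap T^{-\gamma}A)>\mu(A)^2-\eps$ is always a Bohr neighborhood of zero. It follows that Katznelson's question has a positive answer for all minimal nilsystems of all countable abelian groups, and for all minimal systems of finite order of groups such as $\Z^d$ and $\Q^d$. This was known for $\Z$, and for the Weyl systems of $\Z^d$. We also show that all ergodic $\Gamma$-systems of finite order have the above recurrence property if and only if $\Gamma/p\Gamma$ is finite for every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Types of recurrence}

This paper compares the return times of a system of finite order with those of a rotation. We begin with the relevant notions of recurrence; the facts that we need from Host--Kra theory are gathered in Appendix \ref{app-hk}.

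The acting group $\Gamma=(\Gamma,+)$ is always countable and abelian. A \emph{$\Gamma$-system} $\XX=(X,\mu,T)$ is a measure-preserving action of $\Gamma$ on a standard probability space, and a \emph{topological $\Gamma$-system} is an action by homeomorphisms of a compact metric space. A \emph{Bohr neighborhood of zero} is a subset of $\Gamma$ containing
$$\{\gamma\in\Gamma: |\chi_1(\gamma)-1|<\eta,\ \dots,\ |\chi_r(\gamma)-1|<\eta\}$$
for some characters $\chi_1,\dots,\chi_r\in\hat\Gamma$ and some $\eta>0$. A \emph{set of Bohr recurrence} is a set that meets every Bohr neighborhood of zero.

\begin{definition}[Bohr returns and optimal Bohr recurrence]\
\begin{itemize}
\item A topological $\Gamma$-system has \emph{Bohr returns} if, for every non-empty open set $U$, the set $\{\gamma: U\cap T^{-\gamma}U\neq\emptyset\}$ is a Bohr neighborhood of zero.
\item A $\Gamma$-system has \emph{optimal Bohr recurrence} if, for every measurable set $A$ and every $\eps>0$, the set
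\begin{equation}\label{returns}
\{\gamma\in\Gamma:\mu(A\cap T^{-\gamma}A)>\mu(A)^2-\eps\}
\end{equation}
is a Bohr neighborhood of zero.
\end{itemize}
\end{definition}

The argument of F{\o}lner \cite{folner} shows that the set \eqref{returns} always contains a Bohr neighborhood of zero with a set of density zero removed. K\v{r}\'i\v{z} \cite{kriz} showed that the exceptional set cannot be dispensed with, even if one only asks for intersections of positive measure. Katznelson's question \cite{katznelson} asks whether minimal systems have Bohr returns, that is, whether sets of Bohr recurrence are sets of topological recurrence; see \cite{gkr,griesmer} for its history and its formulation for general $\Gamma$. The following classes of minimal systems are known to have Bohr returns.
\begin{itemize}
\item Nilsystems of $\Z$, together with their inverse limits and proximal extensions, by Host, Kra, and Maass \cite{hkm-var}.
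\item Certain towers of skew products over equicontinuous $\Z$-systems, by Glasscock, Koutsogiannis, and Richter \cite{gkr}.
\item The Weyl systems of $\Z^d$, a class containing the affine nilsystems, by Donoso, Hern\'andez, and Maass \cite{dhm}.
\end{itemize}
Here and below, a \emph{nilsystem} is a space $G/\Lambda$, with $G$ a compactly generated nilpotent Lie group and $\Lambda$ a discrete cocompact subgroup, on which $\Gamma$ acts through a homomorphism to $G$. To our knowledge, the question has remained open for general nilsystems of $\Z^d$ with $d\geq2$.

One difference from the case of $\Z$ is already visible in the $\Z^2$-action on $\T^2=(\R/\Z)^2$ generated by $(x,y)\mapsto(x+\alpha,y+x)$ and $(x,y)\mapsto(x,y+\beta)$, with $\alpha$ irrational. The function $f=e^{2\pi iy}$ is orthogonal to the Kronecker factor, but
$$\langle T^{(n_1,n_2)}f,f\rangle=1_{n_1=0}\,e^{2\pi in_2\beta}$$
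does not tend to zero at infinity. Thus one has to produce characters that are not eigenvalues of the system.

\subsection{New positive results}

Every ergodic system $\XX$ has Host--Kra factors $\ZZ^0\leq\ZZ^1\leq\ZZ^2\leq\dots$, and is \emph{of order $k$} if $\XX=\ZZ^k$. The Kronecker factor $\ZZ^1$ is a rotation on a compact abelian group, dual to the group of eigenvalues. Our results depend on how far this compact group is from being divisible.

\begin{definition}[Almost divisibility]
An abelian group $A$ is \emph{almost divisible} if $A/pA$ is finite for every prime $p$. An ergodic system is \emph{almost divisible} if the compact group underlying its Kronecker factor is, or equivalently if it has only finitely many eigenvalues of each prime order.
\end{definition}

Finitely generated groups, divisible groups, subgroups of $\Q^d$, and $\bigoplus_p\Z/p\Z$ are almost divisible. An eigenvalue of order $p$ is a character of $\Gamma/p\Gamma$, so every ergodic system of an almost divisible group is almost divisible. For arbitrary $\Gamma$, the class of almost divisible systems contains the totally ergodic systems, which have no non-trivial eigenvalues of finite order, and the ergodic nilsystems (Lemma \ref{nil-div}).

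For an ultrafilter $\up$ on $\Gamma$, let $T^\up$ be the limit along $\up$ of the operators $T^\gamma f\coloneqq f\circ T^\gamma$ on $L^2(\XX)$, in the weak operator topology. We call $\up$ \emph{Bohr-null} if $\lim_{\gamma\to\up}\chi(\gamma)=1$ for every $\chi\in\hat\Gamma$.

\begin{theorem}[Optimal Bohr recurrence]\label{main}
Let $\XX$ be an ergodic $\Gamma$-system of order $k$. Suppose that $\XX$ is almost divisible, or that $k\leq2$. Then for every Bohr-null ultrafilter $\up$, the operator $T^\up$ is the conditional expectation onto a factor of $\XX$. In particular, $\XX$ has optimal Bohr recurrence.
\end{theorem}

We deduce this in Section \ref{sec-app} from two statements about the closure of the action. The first concerns all weak limits, and is proved in Section \ref{sec-partial}.

\begin{theorem}[Weak limits are partial isometries]\label{partial}
Let $\XX$ be as in Theorem \ref{main}. Then for every ultrafilter $\up$ on $\Gamma$, the operator $(T^\up)^*T^\up$ is the conditional expectation onto a factor of $\XX$.
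\end{theorem}

The second needs no divisibility, and is proved in Section \ref{sec-strong}.

\begin{theorem}[Characters detect strong limits]\label{strong}
Let $\XX$ be an ergodic $\Gamma$-system of finite order, and let $\up$ be a Bohr-null ultrafilter. If $T^\gamma$ converges along $\up$ in the strong operator topology, then the limit is the identity.
\end{theorem}

Our strategy has some resemblance to the work of Jamneshan, Shalom, and Tao \cite{jst} on totally disconnected systems. They replace a system of finite order by an extension whose cocycles are polynomial, and they use divisibility to remove the obstructions that come from torsion. Their structure theorem does not cover nilsystems, and our divisibility hypothesis is different from theirs. We pass to a compact group extension that can be resolved into a tower of abelian extensions. We show that the cocycles in such a tower are polynomial in an asymptotic sense (Proposition \ref{asymp}). Divisibility then forces the finite layers of the tower to be rigid, and leaves a zero--one law on the connected layer.

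Theorem \ref{partial} is in the spirit of the Mautner phenomenon, and for translation actions of connected nilpotent Lie groups it can also be deduced from the Howe--Moore theorem \cite{howe-moore}. The proof of Theorem \ref{strong} is related to Bochner's theorem for nuclear groups \cite{banaszczyk}, and uses the standard device of a randomly shifted partition.

\subsection{Application: Katznelson's question for nilsystems}

For a topological $\Gamma$-system, let $Q^{[n]}$ be the closure of the set of dynamical cubes
$$(T^{\omega_1h_1+\dots+\omega_nh_n}x)_{\omega\in\{0,1\}^n},\qquad x\in X,\quad h_1,\dots,h_n\in\Gamma.$$
The system is \emph{of order $k$} if an element of $Q^{[k+1]}$ is determined by its coordinates with $\omega\neq0$; see \cite{hkm-nil,ggy}. Nilsystems with $G$ of class $k$ are of order $k$ \cite[Chapter 12]{hk-book}, and so are their inverse limits.

\begin{theorem}[Bohr returns]\label{katz}
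A minimal topological $\Gamma$-system has Bohr returns in each of the following cases.
\begin{itemize}
\item[(i)] It is a nilsystem, or an inverse limit of nilsystems.
\item[(ii)] It is of finite order, and $\Gamma$ is almost divisible.
\item[(iii)] It is of order $2$.
\end{itemize}
\end{theorem}

In (i) and (iii) there is no restriction on $\Gamma$. In combinatorial terms, if $x$ is a point and $U$ a non-empty open set in one of these systems, then the difference set of $\{\gamma:T^\gamma x\in U\}$ is a Bohr neighborhood of zero.

\subsection{Counterexamples and open questions}

The hypotheses of Theorem \ref{main} cannot be dropped, already in order $3$.

\begin{proposition}[Failure in order three]\label{counter}
Suppose that $\Gamma/p\Gamma$ is infinite for some prime $p$, and let $q\coloneqq p^2$. Then there are an ergodic $\Gamma$-system of order $3$, a set $A$ with $\mu(A)=1/q$, and a set of Bohr recurrence $R\subset\Gamma$ such that
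$$\mu(A\cap T^{-\gamma}A)=\mu(A)^2-\frac{q-1}{q^5}\qquad\text{for all }\gamma\in R.$$
\end{proposition}

The construction is given in Appendix \ref{app-counter}. Together with Theorem \ref{main}, it yields a complete classification.

\begin{corollary}[Groups with optimal Bohr recurrence]
The following are equivalent for a countable abelian group $\Gamma$.
\begin{itemize}
\item[(i)] $\Gamma$ is almost divisible.
\item[(ii)] Every ergodic $\Gamma$-system of finite order has optimal Bohr recurrence.
\item[(iii)] Every ergodic $\Gamma$-system of order $3$ has optimal Bohr recurrence.
\end{itemize}
\end{corollary}

The intersections in Proposition \ref{counter} have positive measure, so the example says nothing about Bohr returns. We have not been able to answer the following questions.

\begin{question}
If $\Gamma$ is not almost divisible, does every minimal $\Gamma$-system of order $k\geq3$ have Bohr returns?
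\end{question}

\begin{question}
Let $V\subset\F_p^n$ be the common zero set of $m$ polynomials of degree at most $k$, and suppose that $V$ is non-empty. Must $V-V$ contain a subspace whose codimension is bounded in terms of $p,k,m$?
\end{question}

\section{Phase polynomials and divisibility}\label{sec-poly}

In this section we collect three properties of phase polynomials on an ergodic $\Gamma$-system $\XX$. Only the last involves divisibility.

We write $\|\cdot\|$ for the $L^2$ norm, and $\E_\gamma$ for a fixed invariant mean on $\Gamma$, obtained as a limit point of averages over a F{\o}lner sequence. A \emph{phase} is a measurable function of modulus one. Put $\Delta_\gamma f\coloneqq T^\gamma f\cdot\bar f$. For a phase $f$ we have
\begin{equation}\label{cocycle}
\Delta_{\gamma+\gamma'}f=\Delta_\gamma f\cdot T^\gamma\Delta_{\gamma'}f.
\end{equation}
Let $\PP_d(\XX)$ be the group of \emph{phase polynomials of degree at most $d$}, that is, of phases $\phi$ with $\Delta_{\gamma_0}\cdots\Delta_{\gamma_d}\phi=1$ for all $\gamma_0,\dots,\gamma_d$. By ergodicity $\PP_0(\XX)$ consists of constants. We call its cosets \emph{circles}.

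For $d\geq1$ and $\phi\in\PP_d(\XX)$, the function
$$\nabla^d\phi(\gamma_1,\dots,\gamma_d)\coloneqq\Delta_{\gamma_1}\cdots\Delta_{\gamma_d}\phi$$
is constant on $X$. It is symmetric in the $\gamma_i$, and by \eqref{cocycle} it is a character in each of them. The map $\nabla^d$ is a homomorphism with kernel $\PP_{d-1}(\XX)$.

The first property is standard; compare \cite[Lemma C.1]{btz}.

\begin{lemma}[Separation]\label{sep}
Distinct circles in $\PP_d(\XX)$ are at distance at least $2^{-d}$ from each other.
\end{lemma}

\begin{proof}
We must bound $\|\phi-c\|$ from below when $\phi\in\PP_d(\XX)$ is non-constant and $c$ is a constant phase. If $\phi\in\PP_1(\XX)$, then $\phi$ has mean zero and the distance is $\sqrt2$. Otherwise some $\Delta_\gamma\phi\in\PP_{d-1}(\XX)$ is non-constant, and we conclude by induction from
\[\|\Delta_\gamma\phi-1\|=\|T^\gamma\phi-\phi\|\leq2\|\phi-c\|.\qedhere\]
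\end{proof}

The second is due to Eisner and Tao \cite{eisner-tao} for $\Z$-systems. We include a proof for general $\Gamma$.

\begin{lemma}[Near-extremizers]\label{near}
For every $d\geq0$ and $\eta>0$ there is $\delta>0$ such that every phase $f$ with $\|f\|_{U^{d+1}}\geq1-\delta$ lies within $\eta$ of $\PP_d(\XX)$.
\end{lemma}

\begin{proof}
The case $d=0$ follows from $\|f\|_{U^1}=|\int f\,d\mu|$. Let $d\geq1$, and let $\eta'>0$ be small in terms of $d$ and $\eta$. If $\delta$ is small enough, then by \eqref{recursion} and induction, the set $E$ of those $\gamma$ for which $\Delta_\gamma f$ is within $\eta'$ of $\PP_{d-1}(\XX)$ has mean greater than $1/2$. Hence $E-E=\Gamma$, and by \eqref{cocycle} every $\Delta_\gamma f$ is within $2\eta'$ of some $q_\gamma\in\PP_{d-1}(\XX)$.

The phase polynomial $q_\gamma\cdot T^\gamma q_{\gamma'}\cdot\bar q_{\gamma+\gamma'}$ is within $6\eta'$ of $1$. By Lemma \ref{sep} it is a constant $e^{ic(\gamma,\gamma')}$ with $|c(\gamma,\gamma')|\leq10\eta'$. The identity
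$$c(\gamma,\gamma')+c(\gamma+\gamma',\gamma'')=c(\gamma,\gamma'+\gamma'')+c(\gamma',\gamma'')$$
holds modulo $2\pi$, and so holds exactly. Averaging in $\gamma''$ gives $c(\gamma,\gamma')=b(\gamma)+b(\gamma')-b(\gamma+\gamma')$, where $b(\gamma)\coloneqq\E_{\gamma''}c(\gamma,\gamma'')$. After replacing $q_\gamma$ by $e^{-ib(\gamma)}q_\gamma$, we therefore have $q_{\gamma+\gamma'}=q_\gamma\cdot T^\gamma q_{\gamma'}$ and $\|q_\gamma-\Delta_\gamma f\|\leq12\eta'$.

Now $V^\gamma\coloneqq\bar q_\gamma T^\gamma$ is a unitary representation of $\Gamma$, and $\|V^\gamma f-f\|\leq12\eta'$ for all $\gamma$. By the mean ergodic theorem there is a $V$-invariant vector within $12\eta'$ of $f$. Its modulus is $T$-invariant, hence constant. Normalizing it gives a phase $\phi$ with $\|\phi-f\|\leq24\eta'$ and $\Delta_\gamma\phi=q_\gamma$ for all $\gamma$, so that $\phi\in\PP_d(\XX)$.
\end{proof}

\begin{lemma}[Finiteness from divisibility]\label{finite}
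Let $\XX$ be almost divisible, and let $d\geq0$.
\begin{itemize}
\item[(i)] For each $n\geq1$, the $\phi\in\PP_d(\XX)$ with $\phi^n$ constant lie on finitely many circles.
\item[(ii)] For each $F\in L^2(\XX)$ and $\delta>0$, the $\phi\in\PP_d(\XX)$ with $|\langle\phi,F\rangle|\geq\delta$ lie on finitely many circles.
\end{itemize}
If $d\leq1$, then \textup{(ii)} holds for every ergodic $\XX$.
\end{lemma}

\begin{proof}
The last assertion is Bessel's inequality, since eigenfunctions on distinct circles are orthogonal. We prove (i) and (ii) by induction on $d$, the case $d=0$ being trivial.

For $d\geq1$, let $\mathcal F_n$ be the set of forms $b\in\nabla^d\PP_d(\XX)$ with $b^n=1$. We claim that $\mathcal F_n$ is finite. As $\XX$ is almost divisible, it has finitely many eigenvalues of order dividing $n$. Their common kernel $\Gamma_n$ has finite index. If $b=\nabla^d\phi\in\mathcal F_n$, then $b(\cdot,\gamma_2,\dots,\gamma_d)$ is one of these eigenvalues, with eigenfunction $\Delta_{\gamma_2}\cdots\Delta_{\gamma_d}\phi$. By symmetry $b$ factors through $(\Gamma/\Gamma_n)^d$, and the claim follows.

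If $\phi^n$ is constant then $\nabla^d\phi\in\mathcal F_n$. Two such $\phi$ with the same form differ by an element of $\PP_{d-1}(\XX)$ whose $n$-th power is constant. This proves (i).

For (ii), we first show that there is $n=n(d,\theta)$ such that
\begin{equation}\label{bias}
\phi\in\PP_d(\XX),\quad\|\phi\|_{U^d}\geq\theta\quad\Longrightarrow\quad(\nabla^d\phi)^n=1.
\end{equation}
For $d=1$ we may take $n=1$. For $d\geq2$, put $\theta'\coloneqq\theta^{2^d}/2$ and $n'\coloneqq n(d-1,\theta')$. By \eqref{recursion}, the set of $\gamma$ with $\|\Delta_\gamma\phi\|_{U^{d-1}}\geq\theta'$ has mean at least $\theta'$. By induction this set is contained in the subgroup $\{\gamma:\nabla^d\phi(\gamma,\cdot)^{n'}=1\}$, whose index is therefore at most $1/\theta'$. Thus \eqref{bias} holds with $n=n'\lfloor1/\theta'\rfloor!$.

Now normalize $\|F\|=1$, and suppose that $\phi_1,\phi_2,\dots$ lie on distinct circles and satisfy $\langle\phi_i,F\rangle\geq\delta$. Assume first that the forms $\nabla^d\phi_i$ take infinitely many values. Let $n\coloneqq n(d,\delta^2/2)$. Since $\mathcal F_n$ is a finite group, we can pass to a subsequence on which $\nabla^d(\phi_i\bar\phi_j)\notin\mathcal F_n$ for $i\neq j$. Then \eqref{bias} gives
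$$|\langle\phi_i,\phi_j\rangle|\leq\|\phi_i\bar\phi_j\|_{U^d}<\delta^2/2.$$
It follows that $N^2\delta^2\leq\|\phi_1+\dots+\phi_N\|^2\leq N+N^2\delta^2/2$, which is false for large $N$. We may therefore assume that all the forms $\nabla^d\phi_i$ coincide. The functions $\phi_i\bar\phi_1\in\PP_{d-1}(\XX)$ and $F\bar\phi_1$ then contradict the induction hypothesis.
\end{proof}

\section{Cocycles are asymptotically polynomial}

In this section we show that a cocycle in a system of finite order is nearly polynomial at the times when its base nearly returns to the identity. This resembles the Weyl structure of \cite{jst}, and is used in the proofs of both Theorem \ref{partial} and Theorem \ref{strong}.

Let $\WW$ be a factor of $\XX$. A \emph{phase over $\WW$} is a phase $\psi$ on $\XX$ such that $\Delta_\gamma\psi$ is $\WW$-measurable for every $\gamma$. We let $\tau_\WW$ be the group topology on $\Gamma$, not necessarily Hausdorff, generated by the subadditive functions $\gamma\mapsto\|T^\gamma f-f\|$ with $f\in L^2(\WW)$.

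\begin{proposition}[Asymptotic polynomiality]\label{asymp}
Let $\XX$ be ergodic of order $k\geq1$, let $\WW$ be a factor of $\XX$, and let $\psi$ be a phase over $\WW$. Then the distance from $\Delta_\gamma\psi$ to $\PP_{k-1}(\WW)$ tends to zero as $\gamma\to0$ in $\tau_\WW$.
\end{proposition}

\begin{proof}
We work on the cube space $(X^{[k]},\mu^{[k]})$, with $T^\gamma$ acting diagonally. Let $\Psi\coloneqq\psi^{[k]}$, and let $\mathcal W$ be the $\sigma$-algebra generated by the copies of $\WW$ in the $2^k$ coordinates. The function $\Delta_\gamma\Psi=(\Delta_\gamma\psi)^{[k]}$ is $\mathcal W$-measurable, and its integral is $\|\Delta_\gamma\psi\|_{U^k}^{2^k}$. By Lemma \ref{near}, applied in $\WW$, it suffices to show that $\Delta_\gamma\Psi\to1$ in measure as $\gamma\to0$ in $\tau_\WW$.

Let $\mathcal K$ be the space of $F\in L^2(\mathcal W)$ for which $F\Psi$ is invariant under the diagonal action. If $F\in\mathcal K$, then $T^\gamma F=F\,\overline{\Delta_\gamma\Psi}$, and so
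$$\|F\cdot(\Delta_\gamma\Psi-1)\|=\|T^\gamma F-F\|.$$
The right-hand side tends to zero as $\gamma\to0$ in $\tau_\WW$. Indeed, this holds when $F$ is a tensor product of bounded functions on $\WW$, and such products span a dense subspace of $L^2(\mathcal W)$. Thus $\Delta_\gamma\Psi\to1$ in measure on $\{F\neq0\}$. It remains to cover $X^{[k]}$ by countably many such sets.

Let $J$ be the projection of $\Psi$ onto the diagonally invariant functions. As $\XX$ has order $k$, we have $\|J\|^2=\|\psi\|_{U^{k+1}}^{2^{k+1}}>0$. The function $J\bar\Psi$ is a limit of averages of the $\Delta_\gamma\Psi$, so it is a non-zero element of $\mathcal K$.

Next let $S$ be a facet transformation. It commutes with the diagonal action and preserves $\mathcal W$, and $S\Psi\cdot\bar\Psi$ is a $\mathcal W$-measurable phase. Hence $F\in\mathcal K$ implies $SF\cdot S\Psi\cdot\bar\Psi\in\mathcal K$, and this function is non-zero exactly on $S^{-1}\{F\neq0\}$. The facet transformations generate a countable group that acts ergodically, so the translates of $\{J\neq0\}$ give the required cover.
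\end{proof}

\section{From divisibility to partial isometries}\label{sec-partial}

We now prove Theorem \ref{partial}. Fix the ultrafilter $\up$, and define a second ultrafilter $\uq$ by
$$\lim_{\gamma\to\uq}F(\gamma)\coloneqq\lim_{h\to\up}\lim_{h'\to\up}F(h'-h)$$
for bounded $F$. On every $\Gamma$-system we then have
$$M\coloneqq T^\uq=(T^\up)^*T^\up.$$
Thus $M$ is a self-adjoint Markov operator with $0\leq M\leq1$. It commutes with the action, preserves every closed invariant subspace, and is compatible with factor maps.

We have $Mf=f$ exactly when $T^\gamma f\to f$ in norm along $\uq$. The space of such $f$ is closed and invariant, contains the constants, and is stable under conjugation and $f\mapsto|f|$. It is therefore the $L^2$ space of a factor, and our task is to show that $M$ is idempotent. Call a factor $\WW$ \emph{rigid} if $M$ is the identity on $L^2(\WW)$, or equivalently if $\gamma\to0$ in $\tau_\WW$ along $\uq$.

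\subsection{Abelian extensions}

\begin{lemma}[Zero--one law]\label{zero-one}
Let $\XX$ be ergodic of order $k\geq1$, let $\WW$ be a rigid factor, and let $\psi$ be a phase over $\WW$.
\begin{itemize}
\item[(i)] If $\WW$ is almost divisible or $k\leq2$, then $M$ is either zero or the identity on $\psi L^2(\WW)$.
\item[(ii)] If $\WW$ is almost divisible and $\psi^n$ is $\WW$-measurable for some $n\geq1$, then $M$ is the identity on $\psi L^2(\WW)$.
\end{itemize}
\end{lemma}

\begin{proof}
Rigidity gives $M(a\psi)=aM\psi$ for $a\in L^2(\WW)$, so we only need to compute $M\psi$. By Proposition \ref{asymp} there are $\phi_\gamma\in\PP_{k-1}(\WW)$ with $\|\Delta_\gamma\psi-\phi_\gamma\|\to0$ along $\uq$.

Suppose that, for all $\gamma$ in some member of $\uq$, the $\phi_\gamma$ lie on finitely many circles. By compactness $\phi_\gamma$ then converges in norm along $\uq$, and so does $T^\gamma\psi=\psi\Delta_\gamma\psi$. Hence $\|M\psi\|=\|\psi\|$, which forces $M\psi=\psi$ because $0\leq M\leq1$.

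For (i), let $F\in L^2(\WW)$ be the weak limit of $\phi_\gamma$ along $\uq$, so that $M\psi=F\psi$. If $F\neq0$, then $|\langle\phi_\gamma,F\rangle|\geq\|F\|^2/2$ on a member of $\uq$. By Lemma \ref{finite}(ii) we are in the situation just described.

For (ii), rigidity gives $(\Delta_\gamma\psi)^n=\Delta_\gamma(\psi^n)\to1$ along $\uq$. By Lemma \ref{sep}, $\phi_\gamma^n$ is constant for all $\gamma$ in a member of $\uq$. We conclude in the same way from Lemma \ref{finite}(i).
\end{proof}

This already proves Theorem \ref{partial} when $k\leq2$. Indeed, $T^\up$ multiplies each eigenfunction by a constant of modulus one, so $\ZZ^1$ is rigid. By Proposition \ref{hk-facts}(iii), $L^2(\XX)$ is spanned by spaces $\psi L^2(\ZZ^1)$ to which Lemma \ref{zero-one}(i) applies.

\subsection{Compact group extensions}

\begin{lemma}[Automorphisms]\label{solv}
The group of automorphisms of an ergodic system of finite order is solvable.
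\end{lemma}

\begin{proof}
Automorphisms preserve the Host--Kra factors. Let $A_j$ be the group of those that act trivially on $\ZZ^j$. Let $S\in A_{j-1}$, and let $\psi\in L^\infty(\ZZ^j)$ be a phase over $\ZZ^{j-1}$. Then $\Delta_\gamma(S\psi)=\Delta_\gamma\psi$ for all $\gamma$, so $S\psi\cdot\bar\psi$ is invariant and hence constant. Thus $A_{j-1}$ acts by scalars on $\psi L^2(\ZZ^{j-1})$. These spaces span $L^2(\ZZ^j)$, so $[A_{j-1},A_{j-1}]\leq A_j$. Finally, $A_0$ is the whole group, and $A_k$ is trivial when the order is $k$.
\end{proof}

\begin{lemma}[Group extensions of a rigid base]\label{group}
Let $\YY=\WW\rtimes_\sigma G$ be an ergodic compact group extension which is of finite order. If $\WW$ is rigid and almost divisible, then $M$ is idempotent on $L^2(\YY)$.
\end{lemma}

\begin{proof}
The system $\YY$ is an inverse limit of extensions of $\WW$ by Lie quotients of $G$, so we may assume that $G$ is a Lie group. It acts faithfully on $\YY$ by right translations, which are automorphisms. By Lemma \ref{solv} it is solvable, so its identity component $G^\circ$ is a torus. The derived series of $G/G^\circ$ gives a chain of closed normal subgroups
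$$G=G_0\geq G_1\geq\dots\geq G_m=G^\circ\geq G_{m+1}=\{1\}$$
whose quotients $K_i\coloneqq G_i/G_{i+1}$ are abelian, and finite for $i<m$. Put $\YY_i\coloneqq\WW\rtimes_\sigma G/G_i$.

We check that $\YY_i$ is almost divisible for $i\leq m$. Let $f,f'$ be eigenfunctions of $\YY_i$ whose eigenvalues lie in different cosets of the eigenvalue group of $\WW$. Then $\E(f\bar f'|\WW)=0$, since otherwise this function would be an eigenfunction of $\WW$. As the fibers of $\YY_i$ over $\WW$ have $[G:G_i]$ points, there are at most $[G:G_i]$ such cosets. So $\YY_i$, like $\WW$, has finitely many eigenvalues of each prime order.

The group $K_i$ acts freely on $\YY_{i+1}$ by right translations, with quotient $\YY_i$. Use a Borel section to identify $\YY_{i+1}$ with $\YY_i\times K_i$ as a measure space. Each character $\xi$ of $K_i$ gives a phase $\psi_\xi(y,u)\coloneqq\xi(u)$ over $\YY_i$, and the spaces $\psi_\xi L^2(\YY_i)$ span $L^2(\YY_{i+1})$. For $i<m$ we have $\psi_\xi^{|K_i|}=1$. Applying Lemma \ref{zero-one}(ii) repeatedly, we find that $\YY_1,\dots,\YY_m$ are rigid. By Lemma \ref{zero-one}(i), $M$ is then zero or the identity on each of the spaces $\psi_\xi L^2(\YY_m)$, and these span $L^2(\YY)$.
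\end{proof}

\subsection{Passing to an extension}

We finish the proof of Theorem \ref{partial}. Let $\XX$ be almost divisible and of order $k$, and let $\WW$ be its largest rigid factor. Let
$$\WW'=\WW\rtimes_\sigma G/H$$
be the maximal isometric extension of $\WW$ in $\XX$, as in Proposition \ref{fz}. After passing to a quotient of $G$, we may assume that $H$ contains no non-trivial normal subgroup of $G$.

The ergodic extension $\YY\coloneqq\WW\rtimes_\sigma G$ of $\WW'$ need not be a factor of $\XX$. However, it is generated by the right translates of its factor $\WW'$, and each of these is isomorphic to $\WW'$. By Proposition \ref{hk-facts}(ii), $\YY$ is of order $k$. Lemma \ref{group} applies to $\YY$, and shows that
\begin{equation}\label{idem}
M^2=M\quad\text{on }L^2(\WW').
\end{equation}

Let $\XX_j$ be the join of $\WW$ and $\ZZ^j(\XX)$. We prove by induction on $j$ that $M=\E(\cdot|\WW)$ on $L^2(\XX_j)$. The case $j=0$ is trivial, and the case $j=k$ is the theorem.

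Let $j\geq1$. By Proposition \ref{hk-facts}(iii), $L^2(\XX_j)$ is spanned by invariant subspaces $\HH=\psi L^2(\XX_{j-1})$, where $\psi$ is a phase over $\XX_{j-1}$. It suffices to show that $M$ is idempotent on each such $\HH$.

The Markov operator $M$ defines a self-joining $\lambda$ of $\XX$ by
$$\int f(x')\overline{f'(x)}\,d\lambda(x,x')=\langle Mf,f'\rangle.$$
By the induction hypothesis, the projection of $\lambda$ to $\XX_{j-1}\times\XX_{j-1}$ is the relatively independent joining over $\WW$. Put
$$\kappa\coloneqq\E_\lambda\bigl(\psi(x')\overline{\psi(x)}\bigm|\XX_{j-1}\times\XX_{j-1}\bigr).$$
This is a bounded function on $\XX_{j-1}\times_\WW\XX_{j-1}$. Since $\Delta_\gamma\psi$ is $\XX_{j-1}$-measurable, we have
$$\kappa(T^\gamma x,T^\gamma x')=\Delta_\gamma\psi(x')\,\overline{\Delta_\gamma\psi(x)}\,\kappa(x,x').$$
Consequently
$$K(x,x')\coloneqq\psi(x)\,\kappa(x,x')\,\overline{\psi(x')}$$
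is a bounded invariant function on $\XX\times_\WW\XX$.

Let $\mu_x$ denote the conditional measure on the $\WW$-fiber through $x$. For $f\in\HH$ we claim that
$$Mf(x)=\int K(x,x')f(x')\,d\mu_x(x').$$
Both sides lie in $\HH$. If $f=a\psi$ with $a\in L^2(\XX_{j-1})$, then the inner product of either side with $b\psi\in\HH$ equals
$$\int a(x')\overline{b(x)}\,\kappa(x,x')\,d(\mu\times_\WW\mu)(x,x'),$$
which proves the claim.

By Proposition \ref{fz}, $K$ is measurable with respect to $\WW'\times_\WW\WW'$. Hence $M\HH\subset L^2(\WW')$, and \eqref{idem} gives $M^3=M^2$ on $\HH$. As $M$ is self-adjoint, it follows that $M^2=M$ on $\HH$. This completes the induction and the proof of Theorem \ref{partial}.

\section{Obtaining characters}\label{sec-strong}

In this section we prove Theorem \ref{strong}. The characters will come from spectral measures. To control them uniformly on a neighborhood of zero, we use a local form of Reiter's criterion for amenability. For a measure $\nu$ on $\Gamma$, write $\nu_h(\gamma)\coloneqq\nu(\gamma-h)$.

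\begin{definition}[Local Reiter property]
A group topology on $\Gamma$ is \emph{locally Reiter} if, for every neighborhood $B$ of zero and every $\eps>0$, there is a neighborhood $B'$ of zero with the following property. For each finite set $F\subset B'$ there is a finitely supported probability measure $\nu$ on $B$ with $\|\nu_h-\nu\|_{\ell^1}\leq\eps$ for all $h\in F$.
\end{definition}

\begin{proposition}\label{reiter}
If $\XX$ is ergodic of finite order, then $\tau_\XX$ is locally Reiter.
\end{proposition}

\begin{proof}
Let $\XX$ be of order $k\geq1$. The trivial topology $\tau_{\ZZ^0}$ is locally Reiter because $\Gamma$ is amenable. By Proposition \ref{hk-facts}(iii), $\tau_{\ZZ^j}$ is generated by $\tau_{\ZZ^{j-1}}$ and countably many functions
$$s(\gamma)\coloneqq\|T^\gamma\psi-\psi\|,$$
where $\psi$ is a phase over $\ZZ^{j-1}$. The local Reiter property clearly passes to the supremum of an increasing sequence of topologies. It is therefore enough to prove the following: if $\tau$ is locally Reiter and finer than $\tau_{\ZZ^{j-1}}$, then the topology $\tau'$ generated by $\tau$ and one such $s$ is locally Reiter.

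Let $\eps>0$, and consider a basic $\tau'$-neighborhood $B_0\cap\{s\leq\eta\}$, where $B_0$ is a $\tau$-neighborhood of zero. Choose an integer $N\geq4\pi/\eta$, and then $\delta>0$ with
$$3\delta<2^{-k},\qquad4\delta\leq\eta,\qquad4N\delta\leq\eps.$$
By Proposition \ref{asymp}, there is a $\tau$-neighborhood $B$ of zero with $B-B\subset B_0$ such that, for each $\gamma\in B$, the function $\Delta_\gamma\psi$ is within $\delta$ of some $\phi_\gamma\in\PP_{k-1}(\XX)$. Since $\|\Delta_\gamma\psi-\Delta_{\gamma'}\psi\|=s(\gamma-\gamma')$, we have
\begin{equation}\label{isom}
\bigl|\,\|\phi_\gamma-\phi_{\gamma'}\|-s(\gamma-\gamma')\bigr|\leq2\delta\qquad(\gamma,\gamma'\in B).
\end{equation}

Cut each circle of $\PP_{k-1}(\XX)$ into $N$ equal arcs, and rotate all the cuts by the same uniformly random angle. Pulling back by $\gamma\mapsto\phi_\gamma$ gives a random partition $\mathcal C$ of $B$, with two properties.
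\begin{itemize}
\item[(a)] If $\gamma,\gamma'$ lie in the same cell, then $s(\gamma-\gamma')\leq2\pi/N+2\delta\leq\eta$, by \eqref{isom}.
\item[(b)] If $\gamma,\gamma'\in B$ and $s(\gamma-\gamma')\leq\delta$, then $\gamma$ and $\gamma'$ lie in different cells with probability at most $N\delta$.
\end{itemize}
For (b), note that $\|\phi_\gamma-\phi_{\gamma'}\|\leq3\delta$ by \eqref{isom}. By Lemma \ref{sep} the two polynomials lie on the same circle, and the angle between them is at most $3\pi\delta/2$.

Let $B'$ be given by the local Reiter property of $\tau$ for $B$ and $\eps/2$. We show that the $\tau'$-neighborhood $B'\cap\{s\leq\delta\}$ has the required property. Let $F$ be a finite subset of it, and let $\nu$ be the measure on $B$ associated with $F$. Restrict $\mathcal C$ to the finite support of $\nu$, so that only finitely many partitions occur. Choose a point $\gamma_C$ in each non-empty cell $C$, and define
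$$\nu'\coloneqq\E_{\mathcal C}\sum_{C\in\mathcal C}(\nu1_C)_{-\gamma_C}.$$
This is a finitely supported probability measure, and by (a) its support lies in $B_0\cap\{s\leq\eta\}$. For $h\in F$, property (b) gives
\begin{align*}
\|\nu'_h-\nu'\|_{\ell^1}&\leq\E_{\mathcal C}\sum_{C\in\mathcal C}\|(\nu1_C)_h-\nu1_C\|_{\ell^1}\\
&\leq\|\nu_h-\nu\|_{\ell^1}+2N\delta\sum_\gamma\min\bigl(\nu(\gamma),\nu(\gamma-h)\bigr)\leq\eps.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $f\in L^2(\XX)$ be a unit vector. Let $m$ be its spectral measure on $\hat\Gamma$, so that
$$\|T^\gamma f-f\|^2=\int|\chi(\gamma)-1|^2\,dm(\chi).$$
Fix $0<\eta<1/2$, and put $B\coloneqq\{\gamma:\|T^\gamma f-f\|\leq\eta^2\}$. Let $B'$ be the neighborhood provided by Proposition \ref{reiter} for $B$ and $\eps=\eta$. We claim that the set
$$\Omega\coloneqq\{\chi\in\hat\Gamma:|\chi(h)-1|\leq2\eta\text{ for all }h\in B'\}$$
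has $m(\Omega)\geq1-\eta^2$.

Let $F\subset B'$ be finite, and let $\nu$ be the associated measure on $B$. The function $\chi\mapsto\sum_\gamma\nu(\gamma)|\chi(\gamma)-1|^2$ has integral at most $\eta^4$. Hence it is at most $\eta^2$ outside a set of measure at most $\eta^2$. For $\chi$ outside this set, $\hat\nu(\chi)\coloneqq\sum_\gamma\nu(\gamma)\chi(\gamma)$ has modulus at least $1-\eta>1/2$, while
$$|\chi(h)-1|\,|\hat\nu(\chi)|\leq\|\nu_h-\nu\|_{\ell^1}\leq\eta\qquad(h\in F).$$
So $|\chi(h)-1|\leq2\eta$ for all $h\in F$. Letting $F$ increase to the countable set $B'$ proves the claim.

Since $T^\gamma$ converges strongly along $\up$ and $B'$ is a $\tau_\XX$-neighborhood of zero, there is $E\in\up$ with $E-E\subset B'$. For $\chi\in\Omega$ and $\gamma,\gamma'\in E$ we thus have $|\chi(\gamma)-\chi(\gamma')|\leq2\eta$. Letting $\gamma'\to\up$ and using that $\up$ is Bohr-null, we get $|\chi(\gamma)-1|\leq2\eta$. Therefore
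$$\|T^\gamma f-f\|^2\leq4\eta^2+4m(\hat\Gamma\setminus\Omega)\leq8\eta^2\qquad\text{for all }\gamma\in E.$$
As $\eta$ was arbitrary, $T^\up f=f$.
\end{proof}

\section{Application to recurrence}\label{sec-app}

In this section we prove Theorems \ref{main} and \ref{katz}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\up$ be Bohr-null. By Theorem \ref{partial}, $(T^\up)^*T^\up=\E(\cdot|\WW)$ for some factor $\WW$. Thus $T^\up$ vanishes on the orthogonal complement of $L^2(\WW)$, and is isometric on $L^2(\WW)$. Weak convergence without loss of norm is norm convergence, so $T^\gamma$ converges strongly along $\up$ on $L^2(\WW)$. The system $\WW$ is ergodic and of finite order, and Theorem \ref{strong} shows that the limit is the identity. Hence $T^\up=\E(\cdot|\WW)$, and
$$\lim_{\gamma\to\up}\mu(A\cap T^{-\gamma}A)=\|\E(1_A|\WW)\|^2\geq\mu(A)^2.$$
If the set \eqref{returns} were not a Bohr neighborhood of zero, its complement would meet every Bohr neighborhood of zero. The complement would then belong to some Bohr-null ultrafilter, contradicting the last display.
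\end{proof}

Two lemmas connect this with topological systems. The first is well known.

\begin{lemma}[Topological and measurable order]\label{top-order}
A topological system of order $k$, equipped with any ergodic invariant measure, is of order $k$ as a measure-preserving system.
\end{lemma}

\begin{proof}
By \eqref{iterated}, $\mu^{[k+1]}$ is supported on $Q^{[k+1]}$. On this compact set, the coordinate $x_0$ is a continuous function of the other coordinates. If $\|f\|_{U^{k+1}}=0$, then \eqref{csg} shows that $f(x_0)$ is orthogonal to every function of the other coordinates. Hence $f=0$, and Proposition \ref{hk-facts}(i) gives the claim.
\end{proof}

\begin{lemma}[Nilsystems are almost divisible]\label{nil-div}
A nilsystem, equipped with any ergodic invariant measure, is almost divisible.
\end{lemma}

\begin{proof}
Let $L$ be the closure of the image of $\Gamma$ in $G$. It preserves the measure and acts strongly continuously on $L^2$. Every eigenfunction of $\Gamma$ is therefore an eigenfunction of $L$, so the group of eigenvalues embeds in $\hat L$. Closed subgroups of compactly generated nilpotent Lie groups are compactly generated; see \cite[\S5.A]{cdlh}. Hence $L$ is the product of $\R^a\times\T^b\times\Z^c$ with a finite group, and it has finitely many characters of each prime order.
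\end{proof}

\begin{proof}[Proof of Theorem \ref{katz}]
In an inverse limit, every non-empty open set contains the preimage of a non-empty open set in one of the factors. So in (i) we may assume that the system is a nilsystem.

Choose an ergodic invariant measure $\mu$. By minimality, $\mu(U)>0$ for every non-empty open set $U$. By Lemmas \ref{top-order} and \ref{nil-div}, the resulting system satisfies the hypotheses of Theorem \ref{main} in all three cases. Taking $A=U$ and $\eps=\mu(U)^2$, we find that $\mu(U\cap T^{-\gamma}U)>0$ for all $\gamma$ in a Bohr neighborhood of zero.
\end{proof}

\appendix

\section{Host--Kra factors and isometric extensions}\label{app-hk}

We state here the results from the literature on which the proofs rely. The Host--Kra theory is developed in \cite{hk,hk-book} for $\Z$; for arbitrary countable abelian groups see \cite[Appendix A]{btz} and \cite[Appendix A]{jst}.

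Let $\XX$ be ergodic, and put $X^{[k]}\coloneqq X^{\{0,1\}^k}$. The measure $\mu^{[0]}$ is $\mu$, and $\mu^{[k+1]}$ is the relatively independent square of $\mu^{[k]}$ over the $\sigma$-algebra $\mathcal I$ of diagonally invariant sets. Equivalently,
\begin{equation}\label{iterated}
\int\bigotimes_\omega f_\omega\,d\mu^{[k]}=\E_{h_k}\cdots\E_{h_1}\int\prod_\omega T^{\omega_1h_1+\dots+\omega_kh_k}f_\omega\,d\mu
\end{equation}
for bounded $f_\omega$. A \emph{facet transformation} applies some $T^\gamma$ to the coordinates in one facet of $\{0,1\}^k$ and fixes the others. For $k\geq1$, these transformations preserve $\mu^{[k]}$, and the group that they generate acts ergodically.

For bounded $f$, let $f^{[k]}$ be the tensor product with the factor $f$ at the vertices of even weight and $\bar f$ at those of odd weight. The Host--Kra seminorms are given by $\|f\|_{U^k}^{2^k}\coloneqq\int f^{[k]}\,d\mu^{[k]}$. They increase with $k$, and they take the same value in any factor in which $f$ is measurable. They satisfy $\|f\|_{U^1}=|\int f\,d\mu|$,
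\begin{equation}\label{recursion}
\|f\|_{U^{k+1}}^{2^{k+1}}=\|\E(f^{[k]}|\mathcal I)\|^2=\E_\gamma\|\Delta_\gamma f\|_{U^k}^{2^k},
\end{equation}
and
\begin{equation}\label{csg}
\Bigl|\int\bigotimes_\omega f_\omega\,d\mu^{[k]}\Bigr|\leq\prod_\omega\|f_\omega\|_{U^k}.
\end{equation}

\begin{proposition}[Host--Kra factors]\label{hk-facts}
Let $\XX$ be an ergodic $\Gamma$-system.
\begin{itemize}
\item[(i)] For bounded $f$, one has $\|f\|_{U^{k+1}}=0$ if and only if $\E(f|\ZZ^k)=0$.
\item[(ii)] A factor of $\XX$ is of order $k$ if and only if it is contained in $\ZZ^k$. In particular, factors of a system of order $k$ are of order $k$, and $\XX$ is of order $k$ if it is generated by factors of order $k$.
\item[(iii)] $\ZZ^0$ is trivial, and $\ZZ^j$ is an extension of $\ZZ^{j-1}$ by a compact metrizable abelian group. Hence $L^2(\ZZ^j)$ is the closed span of countably many spaces $\psi L^2(\ZZ^{j-1})$, with $\psi$ a phase over $\ZZ^{j-1}$.
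\item[(iv)] Every element of $\PP_k(\XX)$ is $\ZZ^k$-measurable.
\end{itemize}
\end{proposition}

Given a cocycle $\sigma$ on $\WW$ with values in a compact metrizable group $G$, and a closed subgroup $H\leq G$, we write $\WW\rtimes_\sigma G/H$ for the action $(w,uH)\mapsto(T^\gamma w,\sigma_\gamma(w)uH)$ on $W\times G/H$. The next result is due to Furstenberg \cite{furstenberg} and Zimmer \cite{zimmer}; see also \cite[Chapter 9]{glasner}.

\begin{proposition}[Maximal isometric extension]\label{fz}
Let $\WW$ be a factor of an ergodic $\Gamma$-system $\XX$. There is an intermediate factor $\WW'$ of the form $\WW\rtimes_\sigma G/H$, with $\WW\rtimes_\sigma G$ ergodic, such that every invariant function in $L^2(\XX\times_\WW\XX)$ is measurable with respect to $\WW'\times_\WW\WW'$.
\end{proposition}

\section{A system of order three without optimal Bohr recurrence}\label{app-counter}

Here we prove Proposition \ref{counter}. As in \cite[Appendix D]{jst}, the cocycle is the derivative of a formal sum of infinitely many copies of one polynomial.

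Let $N\colon\F_{q^2}\to\F_q$ be the norm $N(y)\coloneqq y^{q+1}$. It takes the value $0$ once and each non-zero value $q+1$ times. Hence, for every non-trivial additive character $\xi$ of $\F_q$ and every $a\in\F_q^\times$,
\begin{equation}\label{gauss}
\frac1{q^2}\sum_{y\in\F_{q^2}}\xi(aN(y))=-\frac1q.
\end{equation}
Put $V\coloneqq\F_q\times\F_{q^2}$ and $P(a,y)\coloneqq aN(y)$. This is a polynomial map of degree $3$ between vector spaces over $\F_p$. The group $\Gamma_0\coloneqq\bigoplus_{i\in\N}V$ is isomorphic to $\Gamma/p\Gamma$, so we may fix a surjective homomorphism $\Gamma\to\Gamma_0$.

Let $\Gamma_0$, and through it $\Gamma$, act on $X\coloneqq V^\N\times\F_q$ with its Haar measure by
$$T^g(z,u)\coloneqq\Bigl(z+g,\ u+\sum_i\bigl(P(z_i+g_i)-P(z_i)\bigr)\Bigr).$$
Write $z_i=(x_i,y_i)$. For $a\in\F_q$, let $a^{(i)}\in\Gamma_0$ be the element with $(a,0)$ in position $i$ and zero elsewhere. Then $T^{a^{(i)}}$ adds $aN(y_i)$ to $u$.

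We first verify ergodicity. The base rotation is ergodic, so it suffices to show that an invariant function $f=F(z)\xi(u)$ with $\xi$ non-trivial must vanish. Approximating $F$ by functions of finitely many coordinates and using \eqref{gauss}, we get
$$\|f\|^2=\lim_{i\to\infty}\langle T^{1^{(i)}}f,f\rangle=-\frac1q\|f\|^2,$$
so $f=0$. The characters of $V^\N$ and the functions $\xi(u)$ are phase polynomials of degree at most $3$, and they generate the $\sigma$-algebra. By Proposition \ref{hk-facts}(iv), the system is of order $3$.

Since $q\geq4$, there are $a_1,a_2,a_3\in\F_q^\times$ with $a_1+a_2+a_3=0$. For each $i$, choose lifts $\gamma_{i,1},\gamma_{i,2}\in\Gamma$ of $a_1^{(i)},a_2^{(i)}$. Then $\gamma_{i,3}\coloneqq-\gamma_{i,1}-\gamma_{i,2}$ is a lift of $a_3^{(i)}$. Define
$$R\coloneqq\{\gamma_{i,1}+\gamma_{j,2}+\gamma_{l,3}:i<j<l\}.$$
Let $\chi_1,\dots,\chi_r$ be characters of $\Gamma$. By compactness, we can find $i<j<l$ at which the three tuples $(\chi_s(\gamma_{\cdot,t}))_{s\leq r,\,t\leq3}$ are as close to each other as we wish. Then each $\chi_s(\gamma_{i,1}+\gamma_{j,2}+\gamma_{l,3})$ is close to $\chi_s(\gamma_{i,1}+\gamma_{i,2}+\gamma_{i,3})=1$. So $R$ is a set of Bohr recurrence.

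Finally, let $A\coloneqq\{u=0\}$, so that $\mu(A)=1/q$. An element $\gamma\in R$ adds
$$a_1N(y_i)+a_2N(y_j)+a_3N(y_l)$$
to $u$, and the three summands are independent. By Fourier inversion on $\F_q$ and \eqref{gauss},
$$\mu(A\cap T^{-\gamma}A)=\frac1{q^2}\Bigl(1+(q-1)\Bigl(-\frac1q\Bigr)^3\Bigr)=\mu(A)^2-\frac{q-1}{q^5}.$$
This proves Proposition \ref{counter}.

\end{document}
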